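# Fading Interference Channel with No CSIT: The Capacity Region Is NP-Hard to Approximate Within Any Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user single-antenna interference channel with independent fast-fading links whose states are known only at the receivers. With one-sided interference, the capacity region has an explicit description for every fading law. It is exact in the layered erasure model and accurate to a constant in the Gaussian model. We show that no efficiently computable description of either kind exists for two-sided interference unless P = NP. For Gaussian channels with uniform phases and $M$ values of the link strengths, it is NP-hard to approximate the capacity region within $c\log M$ bits, and hence within any constant. For the layered erasure channel, it is NP-hard to approximate within a fixed positive constant.

The proof has three steps. We first design a fading law in which each state checks a linear relation among the entropies of the input digits. Using the Tangent Lemma, we then show that a nearly optimal code of any length passes most checks. Finally, the Phase Mixing Lemma shows that random phases charge a fixed price for each nonzero variable of this linear system, which lets us encode Label Cover.

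## I. Introduction

Much of what is known about the two-user interference channel takes the form of constant-gap approximations. In this work we consider its fast-fading version,
$$Y_i[t]=H_{ii}[t]X_i[t]+H_{\bar ii}[t]X_{\bar i}[t]+Z_i[t],\qquad i=1,2,\tag{1}$$
where $\bar i=3-i$. Each receiver knows its incoming gains. The transmitters know only the law of the gains, so there is no channel state information at the transmitters (no CSIT).

Vahid, Maddah-Ali, Avestimehr and Zhu [1] studied the binary version of (1) as a first step toward this channel. That route had worked before. Without fading, the capacity region is known within one bit [2], and a deterministic model approximates it within a constant [3]. With fading, Tse and Yates [4] solved the broadcast channel in a layered erasure model and derived a constant gap for the Gaussian model. Zhu and Guo [5] did the same for one-sided interference, with a gap of 12.772 bits for every fading law.

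Less is known for two-sided interference. The model of [1] has one layer, and Zhu [6] gives an outer-bound for several layers. In the Gaussian model, Sebastian, Karakus and Diggavi [7] obtain a gap that grows with the logarithmic Jensen gap of the fading. Farsani [8] obtains one bit when each transmitter knows the strength of its outgoing cross link. All of these results give explicit regions. The natural goal is an explicit region within a constant of capacity for every fading law.

We show that this goal cannot be met unless P = NP, although the network has only two users and scalar inputs. The earlier hardness results for interference channels that we know of concern the optimization of a fixed scheme, such as power control with interference treated as noise [9]. Our converse applies to all codes.

The hardness comes from the following effect. A good code may have to interleave the private digits of the two users at many scales. If their relative phase is random, the interleaving cannot be perfect, and the loss is logarithmic in the number of scales. Avoiding the loss means finding a sparse solution of a linear system.

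Several ingredients have earlier sources:

- The geometric effect is that of Besicovitch's projection theorem [10], quantified by Tao [11]. We prove the entropy statement that we need directly.
- Our achievability uses a second-moment computation of the kind used for random Cantor sets [12].
- The Tangent Lemma is the concavity of the multilinear extension of a submodular function in nonnegative directions [13]. It plays the role of the Conditional Entropy Leakage Lemma of [1].
- The clause gadget is due to Lund and Yannakakis [14].

Section II formulates the problem. Section III states the results and constructs the channels. Sections IV and V give the converse and the achievability, and Section VI concludes.

## II. Problem Setting

The link from $\mathsf{Tx}_i$ to $\mathsf{Rx}_j$ has a nonnegative integer *strength* $N_{ij}[t]$. The four strengths are independent of each other and i.i.d. over time. They have finite supports and rational probabilities, and $M$ denotes the total size of the supports. We consider two models.

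- **Gaussian model.** In (1), $H_{ij}=2^{N_{ij}}e^{\mathrm i\Theta_{ij}}$ with independent uniform phases. The noise is $\mathcal{CN}(0,1)$, and each codeword has average power at most one.
- **Layered erasure model.** An input is a binary string, written $X=\sum_{l\ge1}x_l2^{-l}$, and $Y_i=\lfloor 2^{N_{ii}}X_i\rfloor\oplus\lfloor 2^{N_{\bar ii}}X_{\bar i}\rfloor$ with bitwise addition. Strengths in $\{0,1\}$ give the channel of [1].

Each $\mathsf{Tx}_i$ encodes an independent uniform message without knowing the states, and $\mathsf{Rx}_i$ decodes it from $Y_i^n$ and its incoming gains. The capacity region $\mathcal C$ is defined by vanishing average error probability. We write
$$C_{2,1}=\max\{2R_1+R_2:(R_1,R_2)\in\mathcal C\}.$$

Let $[x]_l$ be $x$ rounded down to a multiple of $2^{-l}$ in each real coordinate. For complex $x$ it identifies the *level-$l$ square* containing $x$. *Level* $l$ of $x$ is the digit that refines $[x]_{l-1}$ to $[x]_l$. An interval of levels $(a,b]$ has *top* $a$, and smaller levels lie *above* it.

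The *profile* of a random level $\lambda$ is $\mathsf p_\lambda(l)=\Pr(\lambda\ge l)$. We write $\langle p,q\rangle=\sum_{l\ge1}p(l)q(l)$.

Logarithms have base 4 in the Gaussian model and base 2 in the erasure model, so one level carries at most one unit. **The symbol $O(1)$ means an absolute constant in the Gaussian model and zero in the erasure model.**

We use two standard facts in the Gaussian model. First, if $(V^n,S)$ is independent of the noise, then
$$\tfrac1nI(V^n;V^n+Z^n\mid S)=\tfrac1nH([V^n]_0\mid S)+O(1).\tag{2}$$
Indeed, $[V]_0-[V+Z]_0$ has bounded entropy, and given $[V]_0$ the input has bounded amplitude. Second, known shifts, known rotations and bounded perturbations change the entropy of a rounded signal by $O(1)$ per letter.

## III. Main Results

The computational input is the list of strengths and their probabilities.

**Theorem 1.** *There is $c>0$ such that, in the Gaussian model with strengths written in binary, it is NP-hard to approximate $C_{2,1}$ within $c\log M$ bits. For every fixed $\Delta$, it is NP-hard to approximate $C_{2,1}$ within $\Delta$ bits even if the strengths are written in unary.*

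**Theorem 2.** *There is $\Delta_0>0$ such that, in the layered erasure model with strengths written in unary, it is NP-hard to approximate $C_{2,1}$ within $\Delta_0$ bits.*

A region within $\Delta$ bits per user of $\mathcal C$ determines $C_{2,1}$ within $3\Delta$. So unless P = NP, no polynomial-time computable family of linear programs gives a constant-gap approximation for the Gaussian channel. Our achievability is single-letter, so both theorems also hold for the Han–Kobayashi region in place of $\mathcal C$.

### A. Label Cover

An instance is a bipartite graph with a map $\pi_e:[\ell]\to[\ell]$ on each edge $e=(u,v)$. A labeling of the vertices satisfies $e$ if $\pi_e$ sends the label of $u$ to the label of $v$. We use the following consequence of the PCP theorem and parallel repetition [15], [16]:

*For every $\epsilon>0$ there is $\ell$ such that it is NP-hard to distinguish instances in which some labeling satisfies all edges (YES) from those in which no labeling satisfies more than an $\epsilon$ fraction (NO).*

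Fix $\epsilon=10^{-13}$ and the corresponding $\ell$. A *variable* is a pair (vertex, label). The edge $e=(u,v)$ has $2\ell$ variables and one *clause* for each $B\subseteq[\ell]$:
$$C_B=\{(u,a):\pi_e(a)\in B\}\cup\{(v,b):b\notin B\}.$$
In a YES instance, fix a satisfying labeling and call its variables *active*. Each clause then contains exactly one active variable.

### B. Levels

In the Gaussian model, let $G$ be a large integer and $L=4^{150G}$. In the erasure model, let $G=L=1$. Put
$$k_0=L,\qquad k_j=L(k_{j-1}+G)\quad(1\le j\le L),\qquad D=2k_L+(2\ell+2)G.$$

The first $K$ levels of user 2 are divided into cells. Each cell is a *window* of $D$ levels followed by a *tail* of $D$ levels. Let $N=4K$. The levels of user 1 are divided into cells consisting of a *gap* of $N$ levels, a window of $D$ levels and a tail of $N$ levels.

Inside a window we count levels from its top. *Slot* $s$ is $(sG,(s+1)G]$, and the *last slot* is $(D-G,D]$. For $1\le j\le L$ we also define
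$$\text{zone }j=(k_{j-1},k_{j-1}+G],\qquad\text{quiet interval }j=(k_{j-1}+G,k_j],\qquad\text{hole }j=(k_j-G,k_j].$$

The table lists the windows, where $i$ ranges over variables, $C$ over clauses and $j$ over $1,\dots,L$. It also lists the levels that will carry *private* digits in a YES instance. The channel itself does not depend on the labeling.

| User | Window | Private levels |
|---|---|---|
| 1 | $\mathsf O$ | all |
| 1 | $\mathsf S_{C,j}$, with slots $1,\dots,\lvert C\rvert$ assigned to the members of $C$ | all but the slot of the active member |
| 1 | $\mathsf T_i$ | all, except the holes if $i$ is active |
| 2 | $\mathsf O'$ | slot 0 |
| 2 | $\mathsf Z_{i,j}$ | the last slot if $i$ is active, otherwise none |
| 2 | $\mathsf T'_i$ | the zones if $i$ is active, otherwise none |

Tails are private. Gaps, and the levels $(K,N]$ of user 2, are not. In the erasure model we omit $\mathsf T_i$, $\mathsf T'_i$ and everything below that refers to them.

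### C. Probes

A *probe* consists of levels $y_1,y_2$, a depth $r\ge0$, and intervals $I_i=(\tau_i,\kappa_i]$ with $y_i\le\tau_i\le\kappa_i$ and $\kappa_i\ge y_i+r$. It will correspond to a state in which level $y_1$ of user 1 faces level $y_2$ of user 2. There are three kinds.

- A *comparison* of two intervals of length $r$ has $I_i=(y_i,y_i+r]$.
- A *flatness probe* of a slot of user $i$ against $G$ levels of user $\bar i$ is their comparison, modified by setting $\tau_{\bar i}=\kappa_{\bar i}=y_{\bar i}+G$.
- An *emptiness probe* of an interval $I_2=(y_2,\kappa_2]$ of user 2 has $r=0$, and $y_1=\tau_1=\kappa_1$ is the top of $\mathsf O$.

A *block* is a pair $(e,j)$. Its *local probes* are the following, where $C$ and $i$ range over the clauses and variables of $e$.

1. **Copy:** compare the last slot of $\mathsf Z_{i,j}$ with the slot of $i$ in $\mathsf S_{C,j}$, if $i\in C$. Also compare it with hole $j$ of $\mathsf T_i$.
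2. **Sum:** compare slots $0,\dots,|C|$ of $\mathsf S_{C,j}$ with the same slots of $\mathsf O'$.
3. **Flatness:** probe slot 0 of $\mathsf S_{C,j}$ against the last slot of $\mathsf O'$. Also probe slot 0 of $\mathsf O'$ against the $G$ levels just above $\mathsf O$.
4. **Emptiness:** probe slots $1,\dots,|C|$ of $\mathsf O'$. Also probe quiet interval $j$ of $\mathsf T'_i$.

Their number is at most a constant $J=J(\ell)$. In addition, $\mathrm{test}(i,r)$ compares the first $r$ levels of $\mathsf T_i$ and $\mathsf T'_i$.

Let $\beta=10^{-11}/J$ in the Gaussian model and $\beta=0$ in the erasure model. A *random probe* is drawn by first choosing a uniform block $(e,j)$. With probability $1-\beta$ we take a uniform local probe of the block. Otherwise we choose a uniform variable $i$ of $e$ and take $\mathrm{test}(i,k_{j-1})$ or $\mathrm{test}(i,D)$ with equal probability.

### D. Strengths

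Let $N_{11}$ have the law of $N+y_1-y_2$ for a random probe. Note that $N_{11}\ge N$, and let $N^*$ be its largest value. Put $d_i(l)=\Pr(l\in I_i)$ and $u=\mathbf 1_{[1,N]}$. For $s\in\{0,1\}$ define the profiles
$$p_1^s=\tfrac12\mathsf p_{N_{11}-K}+\tfrac12\mathsf p_{\tau_1}+\tfrac s4d_1,\qquad p_2^s=\tfrac12\mathsf p_{\tau_2}+\tfrac s4d_2.$$
Let $N_{12}$ and $N_{21}$ have the profiles
$$c_1=\tfrac12(p_1^0+p_1^1),\qquad c_2=\tfrac12u+\tfrac14(p_2^0+p_2^1),$$
respectively, and let $N_{22}=N+3N^*$. Thus $N_{12}\le N^*$. Also $N_{21}=N$ with probability $1/2$, and $N_{21}\le K$ otherwise. We have
$$p_1^s-c_1=\tfrac{2s-1}8d_1,\qquad p_2^s+u-2c_2=\tfrac{2s-1}8d_2.\tag{3}$$
Finally, set
$$C^*=\mathbb EN_{11}+N_{22}-N+\tfrac12\mathbb E[K+N-y_2]-\tfrac18\mathbb Er.$$

**Proposition 1.** *For a NO instance, $C_{2,1}\le C^*-\frac\beta\ell\log L$ in the Gaussian model, provided $G$ exceeds a constant depending only on $\ell$. In the erasure model, $C_{2,1}\le C^*-1/(1280\ell J)$.*

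**Proposition 2.** *For a YES instance, $C_{2,1}\ge C^*-\frac\beta{2\ell}\log L-O(1)$.*

*Proof of Theorems 1 and 2.* For fixed $G$, the channel and $C^*$ are computable in polynomial time, and all strengths are polynomially bounded. The propositions give Theorem 2. They also give the second claim of Theorem 1, since the gap $\frac\beta{2\ell}\log L-O(1)$ is unbounded in $G$.

For the first claim, take the least admissible $G$ for which $L$ is at least the number of edges. Then $L$ is polynomially bounded, $M=O(L^2)$, and every strength has $O(L\log L)$ binary digits. The gap is $\Omega(\log M)$. ∎

## IV. Converse

In this section we prove Proposition 1. It rests on two lemmas.

### A. Key Lemmas

#### 1) Tangent Lemma

Let $X^n$ be any input sequence. Let $\lambda_1,\dots,\lambda_n$ be i.i.d. with profile $p$ and independent of $X^n$. Write $W_t=(\lambda_{t'},[X[t']]_{\lambda_{t'}})_{t'\ne t}$, and define
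$$F(p)=\frac1nH\big(([X[t]]_{\lambda_t})_{t\le n}\mid\lambda^n\big),\qquad\nabla F(p)(l)=\frac1n\sum_tH\big([X[t]]_l\mid[X[t]]_{l-1},W_t\big).$$

**Lemma 1 (Tangent Lemma).** *If $p\le q$, then $\nabla F(q)\le\nabla F(p)$ and*
$$\langle\nabla F(q),q-p\rangle\le F(q)-F(p)\le\langle\nabla F(p),q-p\rangle.$$
*In particular, $F(p)-F(c)\le\langle\nabla F(c),p-c\rangle$ whenever $p\le c$ or $p\ge c$.*

*Proof.* Couple the levels so that $\lambda_t\le\lambda'_t$, with profiles $p$ and $q$, and condition on all of them. Put $A_t=[X[t]]_{\lambda_t}$ and $B_t=[X[t]]_{\lambda'_t}$. Since $A_t$ is a function of $B_t$, the first claim follows. Moreover, $n(F(q)-F(p))=H(B^n|A^n)$, and the chain rule gives
$$\sum_tH\big(B_t\mid A_t,(B_{t'})_{t'\ne t}\big)\le H(B^n|A^n)\le\sum_tH(B_t\mid A^n).$$
Expand each term by levels. Level $l$ appears with probability $\Pr(\lambda_t<l\le\lambda'_t)=q(l)-p(l)$. ∎

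#### 2) Phase Mixing Lemma

The second lemma says that randomly rotated copies of a signal cannot fill its holes perfectly. Write $\imath(A|B)=-\log\Pr(A|B)$ for the pointwise conditional information.

**Lemma 2 (Phase Mixing Lemma).** *There is an absolute constant $h_0$ such that the following holds for all integers with $h_0\le h\le G$, $m\ge100G$ and $k\ge4^{50G}m$. Let $X,V\in[0,1)^2\subset\mathbb C$ and a uniform phase $\Theta$ be independent, and let $Y=X+e^{\mathrm i\Theta}V$. Suppose that*

1. $\Pr\big(\imath([X]_k\mid[X]_{k-G})>G-h\big)\le1/100$;
2. $H([V]_k\mid[V]_m)\le h/100$;
3. $H([V]_m\mid[Y]_m,\Theta)\le15G$.

*Then $k-H([Y]_{k+m}\mid[Y]_m,\Theta)\ge4^{-70G}$.*

The proof is in the Appendix.

### B. Deriving the Outer-bounds

Fix $g>C^*-C_{2,1}$. By Fano's inequality, some code satisfies
$$n(C^*-g)\le2I(X_1^n;Y_1^n)+I(X_2^n;Y_2^n),$$
where all informations are conditioned on the states. Let $F_i$ be the function of Lemma 1 for $X_i^n$. The power constraint gives $F_i(0)=O(1)$. Let $nE_i$ be the entropy of the rounded noiseless output of $\mathsf{Rx}_i$, given the states. By (2),
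$$C^*-g\le2\big(E_1-F_2(c_2)\big)+E_2-F_1(c_1)+O(1).\tag{4}$$

Suppose $[X_1]_{\lambda_1}$ and $[X_2]_{\lambda_2}$ are revealed at some time. Then the entropy left in the output of $\mathsf{Rx}_i$ at that time is at most $\max(N_{1i}-\lambda_1,N_{2i}-\lambda_2,0)+O(1)$. Hence
$$E_1\le\mathbb EN_{11}+O(1),\qquad E_2\le F_2(u)+N_{22}-N+O(1).\tag{5}$$

For $s\in\{0,1\}$, consider the following genie at $\mathsf{Rx}_1$, acting independently at each time.

- If $N_{21}\le K$, it reveals $[X_1]_{N_{11}-K}$ and $[X_2]_0$.
- If $N_{21}=N$, it draws a probe from the conditional law given $N_{11}$. With probability $s/2$ it reveals $[X_1]_{\kappa_1},[X_2]_{\kappa_2}$. Otherwise it reveals $[X_1]_{\tau_1},[X_2]_{\tau_2}$.

The revealed levels have profiles $p_1^s$ and $p_2^s$.

Let $T$ be a uniform time, and write $X_i=X_i[T]$. Let $\Omega$ consist of $T$ and everything that the genie with $s=1$ reveals at the other times, including the levels. Given $\Omega$, the inputs $X_1$ and $X_2$ are independent.

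Fix a value $\omega$ of $\Omega$ and condition on it. Put $H_i((a,b])=H([X_i]_b\mid[X_i]_a)$. For a probe, let
$$X=2^{y_1}(X_1-[X_1]_{y_1}),\qquad V=2^{y_2}(X_2-[X_2]_{y_2}),\qquad Y=X+e^{\mathrm i\Theta}V,$$
where $\Theta$ is the relative phase at $\mathsf{Rx}_1$. In the erasure model, $Y=X\oplus V$. Define the *deficiency*, *excess* and *error* of the probe by
$$\mathrm{Def}=r-H\big([Y]_r\mid[Y]_0,\Theta,[X_1]_{\tau_1},[X_2]_{\tau_2}\big),$$
$$\mathrm{Exc}=H_1(I_1)+H_2(I_2)-r,\qquad\mathrm{err}=\mathrm{Def}+|\mathrm{Exc}|.$$
Clearly $\mathrm{Def}\ge0$. Since $\kappa_i\ge y_i+r$, we also have $\mathrm{Exc}\ge-\mathrm{Def}-O(1)$.

**Claim 1.** *Averaged over $\Omega$ and an independent random probe, $\bar g:=\mathbb E[\mathrm{err}]\le32g+O(1)$.*

*Proof.* The genie's data have entropy $nF_1(p_1^s)+nF_2(p_2^s)$. Up to $O(1)$, the entropy left at one time is at most $K$, $N-y_2-r$ or $N-y_2$ in the genie's three cases. For $s=1$, conditioning on the data from the other times lowers the third bound by $\mathrm{Def}$. Therefore
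$$E_1\le F_1(p_1^s)+F_2(p_2^s)+\tfrac12\mathbb E[K+N-y_2]-\tfrac s4\mathbb E[r+\mathrm{Def}]+O(1).$$
Use this for one copy of $E_1$ in (4), and use (5) for the other copy and for $E_2$. We get
$$-g\le[F_1(p_1^s)-F_1(c_1)]+[F_2(p_2^s)+F_2(u)-2F_2(c_2)]-\tfrac{2s-1}8\mathbb Er-\tfrac s4\mathbb E[\mathrm{Def}]+O(1).\tag{6}$$

Let $a_i=\nabla F_i(c_i)$, $b_i=\nabla F_i(p_i^1)$ and $\Phi=\langle a_1,d_1\rangle+\langle a_2,d_2\rangle-\mathbb Er$. We have
$$p_1^0\le c_1\le p_1^1,\qquad p_2^0\le p_2^1\le c_2\le u.$$
So $b_1\le a_1$ and $b_2\ge a_2$, and Lemma 1 applies to every difference in (6). For $s=1$, it gives with (3)
$$\tfrac14\mathbb E[\mathrm{Def}]\le g+\tfrac18\Phi+O(1).$$
For $s=0$, first use $F_2(p_2^0)\le F_2(p_2^1)-\frac14\langle b_2,d_2\rangle$ and then proceed in the same way. This gives
$$\tfrac18\Phi+\tfrac14\langle b_2-a_2,d_2\rangle\le g+O(1).$$
Thus $\mathbb E[\mathrm{Def}]\le8g+O(1)$, and
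$$\mathbb E[\mathrm{Exc}]=\langle b_1,d_1\rangle+\langle b_2,d_2\rangle-\mathbb Er\le\Phi+\langle b_2-a_2,d_2\rangle\le8g+O(1).$$
Finally, $\mathrm{err}\le\mathrm{Exc}+3\,\mathrm{Def}+O(1)$. ∎

Fix a tolerance $\eta$. Call a block *clean* for $\omega$ if all its local probes have error at most $\eta$. By Markov's inequality,
$$\Pr(\text{a random block is not clean})\le\frac{J\bar g}{(1-\beta)\eta}.\tag{7}$$

Let $z_{i,j}$ be $H_2$ of the last slot of $\mathsf Z_{i,j}$. In a clean block $(e,j)$, the local probes give the following, each within $\eta$:

- the slot of $i$ in $\mathsf S_{C,j}$ has entropy $G-z_{i,j}$;
- slot 0 of $\mathsf S_{C,j}$ and slot 0 of $\mathsf O'$ each have entropy $G$;
- slots $1,\dots,|C|$ of $\mathsf O'$ together have entropy zero.

The sum probe then yields, for every clause $C$ of $e$,
$$\Big|\sum_{i\in C}z_{i,j}-G\Big|\le(2\ell+4)\eta.\tag{8}$$

• **Layered erasure model.** Take $\eta=1/(20\ell)$. A bit of bias $b=|2\Pr(1)-1|$ has entropy between $1-b^2$ and $1-b^2/2$, and the biases of independent bits multiply under addition. Hence a copy probe satisfies
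$$\mathrm{Def}\ge\tfrac12\big(1-H_1(I_1)\big)\big(1-H_2(I_2)\big).$$
In a clean block this gives $z_{i,1}(1-z_{i,1})\le3\eta$, so $z_{i,1}$ is within $6\eta$ of 0 or 1.

Round the values $z_{i,1}$. By (8), the rounded sum over each clause is an integer within $18\ell\eta<1$ of 1, so it equals 1. The clauses $C_{[\ell]}$ and $C_\emptyset$ show that each endpoint of $e$ receives exactly one label. If $v$ receives $b$, the clause $C_{\{b\}}$ shows that $e$ is satisfied.

So in a NO instance, at most half of the blocks are clean for each $\omega$. By (7) and Claim 1, $32g\ge\eta/(2J)$, as required.

• **Gaussian model.** Take $h=\lfloor G/(8\ell)\rfloor$ and $\eta=10^{-4}h$, with $G$ large. Suppose, for a contradiction, that
$$\bar g\le10^4\beta G/\ell.\tag{9}$$
Then (7) shows that a random block is clean with probability at least $0.9$.

*Step 1: many variables are heavy.* Call $i$ *heavy* at $(\omega,j)$ if $z_{i,j}\ge2h$, and let $\Lambda(v)$ be the set of heavy labels of a vertex $v$. By (8), each clause of a clean block contains a heavy variable. Taking $B=\Lambda(v)$ shows that $\pi_e(\Lambda(u))$ meets $\Lambda(v)$.

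Fix $(\omega,j)$ and label each vertex uniformly from its list. This satisfies, with probability at least $10^{-12}$, each clean edge whose two lists have size at most $10^6$. In a NO instance, such edges therefore form at most a fraction $10^{12}\epsilon=0.1$. Hence, for a random $\omega$, a uniform block $(e,j)$ and a uniform variable $i$ of $e$,
$$\Pr(\text{the block is clean and }i\text{ is heavy})\ge0.8\cdot\frac{10^6}{2\ell}=\frac{4\cdot10^5}\ell.\tag{10}$$

*Step 2: a heavy variable has a hole.* Consider the copy probe of hole $j$ of $\mathsf T_i$ in a clean block with $i$ heavy. Let $\imath_1,\imath_2$ be the pointwise informations of its two intervals, each given the levels above it. They are independent, and $\mathbb E\imath_2=z_{i,j}$.

We can describe $[Y]_G$ by one bit that tells whether $\imath_1+\imath_2\le G$, followed either by the two intervals or by its own $G$ digits. Hence $\mathbb E(G-\imath_1-\imath_2)^+\le\mathrm{Def}+O(1)$. Adding $\mathrm{Exc}$ and applying Jensen's inequality, we get
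$$\mathbb E(\imath_1+z_{i,j}-G)^+\le\mathbb E(\imath_1+\imath_2-G)^+\le\eta+O(1)\le2\eta.$$
Therefore
$$\Pr(\imath_1>G-h)\le2\cdot10^{-4},\qquad H_2(\text{quiet interval }j\text{ of }\mathsf T'_i)\le10^{-4}h,\tag{11}$$
where the second bound comes from the emptiness probe.

*Step 3: the tests.* Let $X,V,Y$ be the signals of the tests of $i$. In this step, entropies are also conditioned on the two prefixes $[X_1]_{y_1},[X_2]_{y_2}$. With $m_j=k_{j-1}+G$, put
$$\alpha=H([V]_{m_j}\mid[Y]_{m_j},\Theta),\qquad\delta_j=k_j-H([Y]_{k_j+m_j}\mid[Y]_{m_j},\Theta).$$

For $r=k_{j-1}$ we have
$$H([V]_r\mid[Y]_r,\Theta)\le H([X]_r)+H([V]_r)-H([Y]_r\mid\Theta)+O(1).$$
Thus $\alpha\le\mathrm{err}(\mathrm{test}(i,k_{j-1}))+G+O(1)$.

The intervals $(m_j,k_j+m_j]$ lie in $(0,D]$ and cover each level at most twice. Deficiency is nonnegative and additive over levels, so $\sum_j\delta_j\le2\,\mathrm{Def}(\mathrm{test}(i,D))$.

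Each of the two types of test has mean error at most $2\bar g/\beta$. By (9) and Markov's inequality, for large $G$,
$$\Pr(\alpha>3G)\le\frac{2\cdot10^4}\ell,\qquad\Pr(\delta_j>L^{-1/2})\le\frac{4\bar g}{\beta\sqrt L}\le\frac{10^4}\ell.$$
Comparing with (10), some $(\omega,e,j,i)$ satisfies (11), $\alpha\le3G$ and $\delta_j\le L^{-1/2}$.

These four bounds are averages over the prefixes. So there is a value of the prefixes at which all four hold with an extra factor of 5. At that value, $X$ and $V$ are independent and satisfy the hypotheses of Lemma 2, with $m=m_j$ and $k=k_j=Lm_j$. The lemma gives $4^{-70G}\le5L^{-1/2}=5\cdot4^{-75G}$, which is false.

Thus (9) fails. By Claim 1, for large $G$,
$$g\ge\frac{10^4\beta G}{32\ell}-O(1)\ge\frac\beta\ell\log L.$$
This proves Proposition 1. ∎

## V. Achievability

In this section we prove Proposition 2. Let $\mathcal A_i$ be the set of private levels of user $i$ from Section III-B, with $(N,N_{22}]$ added to $\mathcal A_2$. Let $\chi_i$ be its indicator.

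### A. The Scheme

User 1 sends independent uniform digits on levels $1,\dots,N^*$, and $U$ denotes its digits outside $\mathcal A_1$. User 2 sends independent uniform digits on $\mathcal A_2$. Its other digits are *fillers*, which are functions of its private digits above them.

- In the Gaussian model, each maximal non-private interval holds a uniform random string, drawn independently for each value of the private digits above it. The table of these strings is the time-sharing variable $Q$. Both users subtract $(1+\mathrm i)/2$ to meet the power constraint.
- In the erasure model, the fillers are zero, except that the bit in slot 0 of $\mathsf O'$ is repeated in slots $1,\dots,2\ell$.

All informations below are conditioned on $Q$ and the states. When user 2 has no common message, the Han–Kobayashi region [17], [18] consists of the nonnegative pairs with
$$R_1\le I(X_1;Y_1),\quad R_2\le I(X_2;Y_2|U),\quad R_1+R_2\le I(X_1;Y_1|U)+I(X_2,U;Y_2).$$
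By (2), $I(X_2;Y_1|X_1)=\langle\chi_2,c_2\rangle+O(1)$ and $I(X_1;Y_2|X_2,U)=\langle\chi_1,c_1\rangle+O(1)$. The chain rule gives
$$\begin{aligned}
I(X_1;Y_1)&\ge\mathbb EN_{11}-\langle\chi_2,c_2\rangle-O(1),\\
I(X_2;Y_2|U)&\ge\langle\chi_2,u\rangle+N_{22}-N-\langle\chi_1,c_1\rangle-O(1),\\
I(X_1;Y_1|U)&\ge I(X_1,X_2;Y_1|U)-\langle\chi_2,c_2\rangle-O(1).
\end{aligned}$$

Take $R_1=I(X_1;Y_1)$ and $R_2=I(X_2;Y_2|U)+I(X_1;Y_1|U)-R_1$. This pair lies in the region, and $R_2\ge0$ because $N_{22}-N=3N^*$. Moreover, $2R_1+R_2$ is the sum of the three informations just bounded.

For every probe, the intervals $(y_i,\tau_i]$ are non-private, and $I_1$ and $I_2$ together contain exactly $r$ private levels. So $\langle\chi_1,d_1\rangle+\langle\chi_2,d_2\rangle=\mathbb Er$. By (3), it remains to prove
$$I(X_1,X_2;Y_1|U)\ge\langle\chi_1,p_1^0\rangle+\langle\chi_2,p_2^0\rangle+\tfrac12\mathbb E[K+N-y_2]-\tfrac\beta{2\ell}\log L-O(1).\tag{12}$$

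### B. Evaluating the States

The levels $(N_{11}-K,N_{11}]$ of user 1 always lie in a tail. So if $N_{21}\le K$, user 1 alone contributes at least $|\mathcal A_1\cap(0,N_{11}-K]|+K-O(1)$, as (12) requires.

Now let $N_{21}=N$, and fix a probe, so that $N_{11}=N+y_1-y_2$. For $0\le y\le N$, define
$$\phi(y)=|\mathcal A_1\cap(0,y+y_1-y_2]|+|\mathcal A_2\cap(0,y]|+N-y.$$
A test of an active variable has probability $\beta/\ell$. So (12) follows if this state contributes at least $\phi(y_2)-O(1)$, less an additional $\log L$ for such a test.

Divide the levels $(0,N]$ of user 2 into three parts. The *upper* part is $(0,y_2]$. The *middle* part consists of the next $r$ levels, or the next $D$ levels for a test. The *lower* part is the rest. The layout gives the following.

- **Upper part.** No level is private for both users. The levels face a gap of user 1, except in a copy probe, where some non-private levels of $\mathsf Z_{i,j}$ may face the window of user 1.
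- **Middle part.** Each level is private for exactly one user, except in a sum probe or a test of an active variable. There, intervals of length $G$ that are private for both users alternate with intervals of length $G$ that are private for neither. The first kind comes first.
- **Lower part.** Each level is private for at least one user. User 1 is private throughout, except possibly for the remainder of its window in a copy or flatness probe. That remainder faces the tail of the cell of user 2.

• **Layered erasure model.** Given $U$, the output is a linear function of the private bits, up to a known shift. The vector of each private bit has its leading one at its own level. The leading positions of the bits in and above the upper part are distinct.

Every later level is also a leading position, except the active slot in a sum probe. For that slot, take the vector of the repeated bit and cancel its other entries with unit vectors of user 1. This gives the missing unit vector. Hence the rank is at least $\phi(y_2)$.

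• **Gaussian model.** Let $\tilde X$ be the private part of $X_1$, truncated at level $N_{11}$ and multiplied by $2^{y_1-y_2}$. Let $\tilde V=[X_2]_N$. By (2), it suffices to bound the entropy of $[\tilde X+e^{\mathrm i\Theta}\tilde V]_N$. That entropy is at least $-\log P$, where $P$ is the probability that two copies, independent given $(Q,\Theta)$, have the same value.

A *run* is a maximal interval of $\mathcal A_2\cap(0,N]$. Suppose the private digits of $\tilde V$ and its copy $\tilde V'$ first differ in the run with top $y$. All later fillers of $\tilde V'$ are then fresh. So, given $\tilde V$, the probability of this event together with any specified value of $\tilde V'$ is at most
$$4^{-|\mathcal A_2\cap(0,y]|-(N-y)}.$$
A collision requires $|\tilde X-\tilde X'|=O(2^{-y})$, which has probability $O(4^{-|\mathcal A_1\cap(0,y+y_1-y_2]|})$. Given $\tilde X,\tilde X',\tilde V$ and $\Theta$, it leaves $O(1)$ values for $\tilde V'$. Thus this run contributes $O(4^{-\phi(y)})$ to $P$. Similarly, the case $\tilde V'=\tilde V$ contributes $O(4^{-\phi(N)})$.

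By the description of the three parts, $\phi\ge\phi(y_2)$ everywhere. In the upper part, $\phi$ falls by at least one from the top of each run to the top of the next. In the lower part, it rises by at least one across each run after the first. These two parts therefore contribute geometric series.

The middle part contains at most one top of a run, or $L$ of them in a test of an active variable. Hence $P=O(4^{-\phi(y_2)})$, with an extra factor $L$ in that case.

This proves (12) and Proposition 2. ∎

## VI. Conclusion

We showed that the capacity region of the two-user Gaussian fading interference channel with no CSIT is NP-hard to approximate within any constant gap. For the layered erasure model, even a small fixed accuracy is NP-hard. Unless P = NP, the explicit results for broadcast and one-sided interference channels therefore have no analogue for two-sided interference.

These are worst-case statements, and the constants are far from practical values. They do not conflict with constant-gap results for restricted families such as Rayleigh fading. We have also not decided whether the Han–Kobayashi region, optimized over all input laws, is always within a constant of capacity. Our results show only that this region is itself hard to evaluate.

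## Appendix: Proof of Lemma 2

Let $\delta=k-H([Y]_{k+m}\mid[Y]_m,\Theta)$. We may assume $\delta\le1$. Throughout, $C$ denotes absolute constants.

The idea is to guess $V$ from a coarse observation and test whether $Y-e^{\mathrm i\Theta}\hat v$ falls in the sparse set that carries $X$. A correct guess biases the test, while a distant guess is averaged out by the phase.

**The test function.** In each level-$(k-G)$ square of $[0,1)^2$, choose $4^{G-h}$ level-$k$ squares, including all those whose conditional probability under $X$ is at least $4^{h-G}$. Let $S$ be their union. By hypothesis 1, $\Pr(X\notin S)\le0.01$.

Let $\psi_0=\mathbf 1_S-4^{-h}$ on $[0,1)^2$, and $\psi_0=0$ elsewhere. Its integral over every level-$(k-G)$ square is zero. Let $\psi$ be the average of its translates over $[-3\cdot2^{-k},3\cdot2^{-k}]^2$. Then $-4^{-h}\le\psi\le1$, and $\psi$ is $C2^k$-Lipschitz. Moreover, $\psi\ge\frac1{36}-4^{-h}$ within distance $2\cdot2^{-k}$ of $S$.

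**The guess.** Divide the circle into $4^m$ equal arcs, and let $\tilde\Theta$ be the initial point of the arc containing $\Theta$. Put
$$\tilde Y=[X]_{2m}+e^{\mathrm i\tilde\Theta}V,\qquad O=([\tilde Y]_m,\tilde\Theta).$$
Then $|\tilde Y-Y|\le C4^{-m}$. Given $\tilde\Theta$, the pair $(\tilde Y,V)$ is independent of $\Theta$. Hypotheses 2 and 3 therefore give
$$H([V]_k\mid O)\le H([V]_m\mid[\tilde Y]_m,\Theta)+h/100\le16G.$$

Let $\mathcal V$ be the set of values of $[V]_k$ whose conditional probability given $[V]_m$ is at least $4^{-h/4}$. Then $\Pr([V]_k\notin\mathcal V)\le0.04$. Any point is within $2^{-m}$ of at most $9\cdot4^{h/4}$ elements of $\mathcal V$. Define
$$A(o,v)=\tfrac1{36}\Pr([V]_k=v,\,X\in S\mid o)-4^{-h}\Pr(|V-v|\le2^{-m}\mid o).$$

Let $\mathcal V(o)$ consist of the $v\in\mathcal V$ with $\Pr([V]_k=v\mid o)\ge4^{-32G}$. It has at most $4^{32G}$ elements. By Markov's inequality,
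$$\Pr\big([V]_k\in\mathcal V(O),\,X\in S\big)\ge1-0.5-0.04-0.01=0.45.$$
Hence, for large $h_0$,
$$\mathbb E\sum_{v\in\mathcal V(O)}A(O,v)\ge\frac{0.45}{36}-9\cdot4^{-3h/4}\ge\frac1{100}.$$

Let $\hat v(o)$ maximize $A(o,\cdot)$ over $\mathcal V$, and make no guess if the maximum is not positive. Terms involving $\hat v$ count as zero when there is no guess. Then
$$\mathbb EA(O,\hat v(O))\ge4^{-32G}/100.\tag{13}$$
We bound $\mathcal T=\mathbb E\,\psi(Y-e^{\mathrm i\Theta}\hat v(O))$ from both sides.

**Upper bound.** Let $\bar Y$ be uniform on the level-$m$ square of $Y$, given all other variables. By Pinsker's inequality, $([Y]_{k+m},\Theta)$ and $([\bar Y]_{k+m},\Theta)$ are within total variation distance $\sqrt\delta$.

In particular, $Y$ lies within $C4^{-m}$ of the boundary of its level-$m$ square with probability at most $C(\sqrt\delta+2^{-m})$. At this cost we may replace $O$ by $([Y]_m,\tilde\Theta)$ in $\mathcal T$. By the Lipschitz bound, at the same cost we may then replace $Y$ by $\bar Y$.

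The average of $\psi$ over an axis-parallel square of side $2^{-m}$ is at most $C2^{m+G-k}$ in absolute value. Therefore
$$\mathcal T\le C(\sqrt\delta+2^{-m}).\tag{14}$$

**Near guesses.** On the event $|V-\hat v|\le2^{-m}$, the integrand of $\mathcal T$ is at least
$$\tfrac1{36}\mathbf 1\{[V]_k=\hat v,\,X\in S\}-4^{-h}.$$
By (13), this event contributes at least $4^{-32G}/100$.

**Far guesses.** On the remaining event, the integrand is $\psi(X+e^{\mathrm i\Theta}w)$ with $w=V-\hat v$ and $|w|>2^{-m}$. Replace $X$ by $X'$, uniform on the level-$(k+m)$ square of $X$. This costs $C2^{-m}$. Let $f$ be the density of $X'$. We have
$$H([X]_k)\ge H([Y]_k\mid\Theta)-H([V]_k)-C\ge k-2m-h-C.$$
Thus $\mathbb E\log f(X')=k+m-H([X]_{k+m})\le3m+h+C$, and so $\mathbb E\log^+f(X')\le4m$. The event $f(X')>2^{k/8}$ therefore has probability at most $64m/k$, and we discard it.

Condition on $V$ and on the arc $I$ containing $\Theta$. Then $w$ is constant on each of the $2^{4m}$ level-$2m$ squares of $X'$. By the Cauchy–Schwarz inequality, each square contributes at most $2^{k/8}\|\Psi\|_2$ in absolute value, where
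$$\Psi(x)=\frac1{|I|}\int_I\psi(x+e^{\mathrm i\theta}w)\,d\theta.$$

We estimate $\|\Psi\|_2$ by Plancherel's theorem, using $|\hat\psi|\le|\hat\psi_0|$ and $\|\psi_0\|_2\le1$. Let $\psi_1$ be the part of $\psi_0$ with frequencies $|\xi|\le2^{k/2}$. Poincaré's inequality on the level-$(k-G)$ squares gives
$$\|\psi_1\|_2^2=\int\psi_0\psi_1\le C2^{G-k}\|\nabla\psi_1\|_2\le C2^{G-k/2}\|\psi_1\|_2.$$

For $|\xi|>2^{k/2}$ we use van der Corput's lemma [19, Ch. VIII]. It gives $|\int_Ie^{\mathrm i\lambda\cos\theta}d\theta|\le C\lambda^{-1/2}$ for every arc $I$ and every $\lambda>0$. Averaging over $I$ therefore multiplies $\hat\psi(\xi)$ by a factor of modulus at most
$$C4^m(|\xi||w|)^{-1/2}\le C2^{3m-k/4}.$$
Hence $\|\Psi\|_2\le C2^{3m-k/4}$. In total, far guesses contribute at most $C(2^{-m}+m/k+2^{7m-k/8})$ in absolute value.

Combining the two contributions with (14), we obtain
$$4^{-32G}/100\le C(\sqrt\delta+2^{-m}+m/k).$$
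Both $2^{-m}$ and $m/k$ are at most $4^{-50G}$. Thus $\delta\ge4^{-70G}$ once $h_0$ is large enough. ∎
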